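\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\H{\mathbb H}
\def\Pcal{\mathcal P}
\def\Dr{\mathcal D}
\def\Ur{\mathcal U}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}

\title[Polynomial relaxation times]{Polynomial relaxation times for the $3D$ stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
We estimate, in terms of the viscosity $\nu$, the time that the randomly forced Navier--Stokes equations on the three dimensional torus take to reach statistical equilibrium in total variation. For an additive white noise with power law spectrum and an arbitrarily weak linear friction, this time is at most a power of $1/\nu$. The same holds without friction if the noise also has a bounded component along the velocity, of arbitrarily small fixed size.

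The proof couples a weak solution with a smooth solution starting from rest. It only requires the noise to stay in a ball of fixed radius during a time of order $\log(1/\nu)$.

\medskip

\noindent{\bf Key words}: Stochastic Navier--Stokes equations, relaxation time, Reynolds number, linear friction, weak--strong stability, Girsanov transform.

\section*{Introduction}

Consider an incompressible fluid on the torus $\mathbb T^3=(\R/2\pi\mathbb Z)^3$, stirred by a force which is white in time. Its velocity $X$ and its pressure $p$ satisfy
\begin{equation}\label{intro}
\left\{
\begin{array}{l}
dX-\nu\Delta X\,dt+\gamma X\,dt+(X\cdot\nabla)X\,dt+\nabla p\,dt=f\,dt+\phi(X)\,dW,\\[1mm]
\operatorname{div}X=0,\qquad X(0)=x.
\end{array}
\right.
\end{equation}
The friction coefficient $\gamma\geq0$, the body force $f$ and the noise coefficient $\phi$ are fixed, whereas the viscosity $\nu$ is small. Thus $1/\nu$ plays the role of the Reynolds number.

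For a fixed viscosity, much is known about the large time behavior, although no uniqueness theorem is available. Martingale solutions and stationary solutions were constructed in \cite{FG}. For a non degenerate noise, Da Prato and Debussche \cite{DPD} obtained an ergodic transition semigroup. Odasso \cite{O} proved that limits of Galerkin approximations converge to equilibrium exponentially fast in total variation. Romito \cite{R1,R2} proved exponential convergence for Markov selections of the type introduced in \cite{FR}, and mildly degenerate noises are treated in \cite{ADX}.

These results do not say how the rate depends on $\nu$. This question is basic for the theory of turbulence, since it decides how long a flow must be observed before its stationary statistics appear. It is discussed by Kupiainen \cite{Ku} and by Bedrossian and Liss \cite{BL}. As pointed out in \cite{BL}, the infinite dimensional methods, such as that of \cite{HM08}, give relaxation times which are exponentially large, even for a non degenerate noise. The optimal order is obtained in \cite{BL} for Galerkin truncations, with constants which depend on the truncation. In dimension two there are also results at zero viscosity, with a fractional dissipation \cite{CGV} or with a large friction and a bounded noise \cite{BFZ}. They rely on the global regularity of planar flows.

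We prove that the relaxation time of \eqref{intro} is at most $C\nu^{-\theta}$ in two situations. In the first one the noise is additive and $\gamma>0$ is arbitrary. No smallness of $f$ or of the noise is required. In the second one $\gamma=0$ and $f=0$, so that all the injected energy is dissipated by viscosity, and the additive noise is supplemented by a bounded multiplicative term of any size $\eps\in(0,1]$. The bounds hold uniformly for all Galerkin approximations, hence for the weak solutions obtained from them. In the first situation they also hold for every Markov selection of Leray solutions. To our knowledge, no polynomial bound was previously known for the three dimensional equations. Our exponents are large and we do not expect them to be sharp. The case where $\gamma=0$ and the noise is purely additive remains open: for it, with $f=0$, we only obtain the bound $\exp(C\nu^{-3})$.

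The usual proofs wait until the solutions enter a ball which is small enough for the viscosity to control the nonlinear term. The radius of this ball is a power of $\nu$, and it is exponentially unlikely that the noise is so small. Here, only the \emph{difference} between a weak solution and a smooth reference solution has to become small. Suppose that the noise stays in a ball whose radius depends on $\gamma$ but not on $\nu$. Then the solution starting from rest remains smooth and attracts every weak solution in $L^2$, at a rate of order $\gamma$. After a time $T$ of order $\log(1/\nu)$, the difference can be removed exactly by a shift of the noise of bounded cost. The event in question has probability at least $e^{-CT}$, which is a power of $\nu$. When $\gamma=0$, the multiplicative term of the noise imitates a friction during the same time, again with polynomial probability.

Several known tools enter the proof. Feedback on the low modes goes back to \cite{FP}; it is combined with the Girsanov theorem in \cite{GMR,BKS}, and it is applied to three dimensional Leray solutions in \cite{BP}. Letting the number of controlled modes tend to infinity in finite time is the strategy of Lebeau and Robbiano \cite{LR}, used in feedback form for the two dimensional equations in \cite{X}. Exact coupling by a change of measure appears in \cite{ATW}. We also use the weak--strong energy estimate \cite{S} and the proof of Harris' theorem given in \cite{HM11}. The passage to weak solutions through bounds which are uniform in the Galerkin truncation is that of \cite{O}.

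\section{Preliminaries and main results}

\subsection{Energy solutions}
\

Let $H$ be the space of square integrable, divergence free vector fields on $\mathbb T^3$ with zero mean. Its norm and inner product are $\abs\cdot$ and $(\cdot,\cdot)$. We fix an orthonormal basis $(e_n)$ of eigenfunctions of $A=-\Delta$, with $Ae_n=k_n^2e_n$ and $1=k_1\leq k_2\leq\cdots$. For $s\in\R$, the space $\H_s$ is defined by the norm $\norm x_s=|A^{s/2}x|$. For $N\in[1,\infty]$, $P_N$ is the orthogonal projection on the modes with $k_n\leq N$, so that $P_\infty$ is the identity. The law of a random variable $\xi$ is $\Dr(\xi)$, and $\norm\lambda_{var}=\sup_\Gamma\abs{\lambda(\Gamma)}$, the supremum being over Borel sets.

Let $B(u,v)$ be the projection of $(u\cdot\nabla)v$ on $H$, and $B(u)=B(u,u)$. We have
\begin{equation}\label{skew}
(B(u,v),w)=-(B(u,w),v),\qquad u\in H,\quad v,w\in\H_3.
\end{equation}
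For $u\in H$, the element $B(u)\in\H_{-3}$ is defined by $(B(u),\psi)=-(B(u,\psi),u)$. There is an absolute constant $c_0\geq2$ such that
\begin{equation}\label{Best}
\begin{gathered}
\abs{B(u,v)}\leq c_0\abs u\norm v_3,\qquad \norm{B(u,v)}_3\leq c_0\norm u_3\norm v_4,\\
\abs{(B(u,v),A^3v)}\leq c_0\norm u_3\norm v_3^2.
\end{gathered}
\end{equation}
The first two bounds follow from Sobolev embeddings. The third is Kato's inequality \cite{Ka}, which we only need for trigonometric polynomials $v$.

It is convenient to treat friction and viscosity as a single operator $M$.

\begin{Hypothesis}\label{HM}
We have $Me_n=m(k_n)e_n$, where $m:[1,\infty)\to(0,\infty)$ is continuous and nondecreasing and satisfies $m(r)\leq m_1r^2$, with $m_1=m(1)$.
\end{Hypothesis}

The main example is $M=\gamma+\nu A$. The force is subject to the following assumption, which is in force throughout the paper.

\begin{Hypothesis}\label{HN}
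We have $\Phi e_n=\phi_ne_n$, and there exist $b>0$ and $q\in(0,1]$ such that
$$
\phi_n\geq q\,k_n^{-b},\qquad \sigma=\sum_nk_n^4\phi_n<\infty.
$$
Moreover $f\in\Phi(H)$. We set $F=\abs{\Phi^{-1}f}$ and $a=2b+4$.
\end{Hypothesis}

One may take $\Phi=A^{-b/2}$ with $b>7$, and any $f\in\H_b$. Note that $\norm f_4\leq\sigma F$ and $\sum_n\phi_n^2\leq\sigma^2$.

Let $W$ be a cylindrical Wiener process on $H$. For $N\in[1,\infty]$, we study
\begin{equation}\label{NS}
dX+MX\,dt+P_NB(X)\,dt=P_Nf\,dt+P_N\Phi\,dW,\qquad X(0)=x\in P_NH.
\end{equation}
The stochastic convolution
\begin{equation}\label{Z}
Z(t)=\int_0^te^{-(t-s)M}P_N\Phi\,dW(s)
\end{equation}
has continuous paths in $\H_4$, because $\Phi$ is Hilbert--Schmidt from $H$ to $\H_4$ and $e^{-tM}$ is a contraction semigroup (see \cite{DPZ}).

Let $J$ be locally bounded and measurable, and let $G$ be locally integrable. We write $\frac d{dt}J\leq G$ when $J(t)\leq J(s)+\int_s^tG$ holds for $s=0$ and almost every $s$, and for all $t\geq s$. If $\vartheta$ is positive, nondecreasing and $C^1$, this implies
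\begin{equation}\label{weight}
\vartheta(t)J(t)\leq\vartheta(0)J(0)+\int_0^t(\vartheta'J+\vartheta G)\,ds\qquad\text{for all }t.
\end{equation}
To see it, integrate the inequality against $\vartheta'(s)\,ds$ and add $\vartheta(0)$ times the inequality for $s=0$.

\begin{Definition}[Energy solutions]\label{DefSol}
An energy solution of \eqref{NS} consists of a filtered probability space, a cylindrical Wiener process $W$ for this filtration, and an adapted process $X$ with weakly continuous paths in $P_NH$, such that almost surely $X(0)=x$, $M^{1/2}X\in L^2_{\rm loc}(\R^+;H)$, and $Y=X-Z$ satisfies
\begin{gather}
Y'+MY+P_NB(X)=P_Nf\quad\text{in }\H_{-3},\label{Yeq}\\
\frac d{dt}\abs Y^2\leq-2|M^{1/2}Y|^2+2(f,Y)-2(B(X,Z),Y).\label{Yineq}
\end{gather}
\end{Definition}

For $N=\infty$, these are the Leray solutions, with the energy inequality in the pathwise form of \cite{R2}. For $N<\infty$, equation \eqref{NS} has a unique global solution, and it satisfies \eqref{Yineq} with equality.

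\begin{Definition}[Markov families]
Choose an energy solution for every $x\in P_NH$, and let $\Pcal_t(x,\cdot)$ be its law at time $t$. We call $(\Pcal_t)$ a Markov family if each $\Pcal_t$ is a measurable kernel and if, for every $x$ and almost every $s$,
\begin{equation}\label{CK}
\Pcal_{s+t}(x,\cdot)=\int\Pcal_s(x,dy)\,\Pcal_t(y,\cdot)\qquad\text{for all }t\geq0.
\end{equation}
We say that $(\Pcal_t)$ has relaxation time at most $\tau$ if it has a unique invariant probability measure $\mu$ and
\begin{equation}\label{relax}
\norm{\Pcal_t(x,\cdot)-\mu}_{var}\leq2\left(1+\abs x^2\right)e^{-t/\tau}\qquad\text{for all }x\text{ and }t.
\end{equation}
\end{Definition}

For $N<\infty$, the only Markov family is the Galerkin semigroup. The exceptional times in \eqref{CK} are allowed in order to cover selections of the kind constructed in \cite{R2}.

\subsection{Polynomial bounds on the relaxation time}
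\

Our first result concerns the equations with friction.

\begin{Theorem}\label{Th1}
Let $\gamma>0$. There exist $C$ and $\theta$, depending only on $\gamma$, $b$ and upper bounds for $\sigma$ and $F$, with the following property. For all $\nu\in(0,1]$ and $N\in[1,\infty]$, every Markov family of \eqref{NS} with $M=\gamma+\nu A$ has relaxation time at most $C(q\nu)^{-\theta}$.
\end{Theorem}

The proof shows that any exponent
\begin{equation}\label{exponent}
\theta>a\left(\frac{8F^2}{\gamma}+\frac{(16\pi c_0\sigma)^2}{\gamma^3}\right)
\end{equation}
is admissible, with $C$ depending also on $\theta$.

\begin{Remark}[Large scale forcing]
The bound is polynomial in $1/q$ as well. It therefore remains a power of $1/\nu$ when the noise is of order one on finitely many modes, $f$ lies in their span, and the other modes only receive a background noise $\phi_n=\nu^jk_n^{-b}$, with $b>7$ and $j$ arbitrarily large.
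\end{Remark}

We now remove the friction. Let $\beta$ be a real Brownian motion independent of $W$, and consider
\begin{equation}\label{NSm}
dX+\nu AX\,dt+P_NB(X)\,dt=P_N\Phi\,dW+\eps\,\frac X{1\vee\abs X}\,d\beta.
\end{equation}
The new coefficient does not depend on $\nu$. Its supremum and its Lipschitz constant on $H$ are equal to $\eps$. For $N<\infty$, equation \eqref{NSm} defines a Markov semigroup on $P_NH$.

\begin{Theorem}\label{Th2}
Let $\eps\in(0,1]$. There exist $C$ and $\theta$, depending only on $\eps$, $b$ and an upper bound for $\sigma$, such that for all $\nu\in(0,1]$ and all finite $N$, the semigroup of \eqref{NSm} has relaxation time at most $C(q\nu)^{-\theta}$.
\end{Theorem}

A power of $1/\nu$ cannot be avoided in this statement, see Remark \ref{lower}. Both theorems pass to the limit $N\to\infty$.

\begin{Corollary}\label{CorLim}
In the setting of Theorem \ref{Th1} or Theorem \ref{Th2}, fix $\nu$. Let $X_0$ be a square integrable random variable in $H$, independent of the noise, and let $X_N$ be the Galerkin solution starting from $P_NX_0$. Let $X$ be an $H$-valued process such that, along a sequence $N_j\to\infty$, $X_{N_j}(t)$ converges in law to $X(t)$ in $\H_{-1}$ for every $t$. Then there is a probability measure $\mu$ on $H$, which is a limit point of the Galerkin invariant measures, such that
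$$
\norm{\Dr(X(t))-\mu}_{var}\leq2\left(1+\E\abs{X_0}^2\right)\exp\left(-\frac{(q\nu)^\theta}C\,t\right).
$$
\end{Corollary}

The martingale solutions produced by the compactness method of \cite{FG} are limits of this kind. We do not claim that $\mu$ is independent of the sequence $(N_j)$, or of the Markov family in Theorem \ref{Th1}.

\subsection{General dissipation}
\

Theorem \ref{Th1} is a special case of an explicit estimate, in which the small scales enter only through the integral
$$
\Theta=\int_1^\infty\frac{dr}{r\,m(r)}.
$$
For $\rho>0$, we set
\begin{equation}\label{const}
T_*(\rho)=a\Theta+\frac1{m_1}\log\left(4+\frac{4am_1\rho^2}{q^2}\right),\qquad
\kappa=8F^2+\left(\frac{16\pi c_0\sigma}{m_1}\right)^2.
\end{equation}

\begin{Theorem}\label{Th3}
Assume Hypothesis \ref{HM} and $\Theta<\infty$. Set
$$
R^2=1+\frac{\sigma^2(m_1+F^2)}{m_1^2},\qquad T=T_*(\sqrt8\,R).
$$
Then, for all $N\in[1,\infty]$, every Markov family of \eqref{NS} has relaxation time at most $24\,Te^{2\kappa T}$.
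\end{Theorem}

Here are two further consequences, which include the case $\nu=0$.

\begin{Corollary}\label{CorUnif}
Fix $\gamma>0$, $\Phi$ and $f$, and let $\nu\in[0,1]$.
\begin{itemize}
\item[i)] If $M=\gamma+\nu A$ and $N<\infty$, the relaxation time is at most $CN^{2\theta}$, where $\theta$ is as in \eqref{exponent} and $C$ does not depend on $\nu$ or $N$.
\item[ii)] If $m(r)=\gamma(1+\log r)^s+\nu r^2$ for some $s\in(1,2]$, the relaxation time is bounded independently of $\nu$, of $N\in[1,\infty]$ and of the Markov family.
\end{itemize}
\end{Corollary}

All these results are proved in Section \ref{SecProof}.

\subsection{From coupling to relaxation}
\

We use the following version of Harris' theorem. The argument is that of \cite{HM11}. We give it because we need the constants, and because \eqref{CK} has exceptional times.

\begin{Lemma}\label{Harris}
Let $(\Pcal_t)$ be probability kernels on $P_NH$ satisfying \eqref{CK}. Let $R\geq1$, $T>0$ and $p\in(0,\frac12]$ be such that
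\begin{itemize}
\item[i)] $\int\abs y^2\Pcal_t(x,dy)\leq\frac14\abs x^2+R^2$ for all $x$ and all $t\geq T$,
\item[ii)] $\norm{\Pcal_t(x,\cdot)-\Pcal_t(x',\cdot)}_{var}\leq1-p$ for $t\in[T,2T]$ and $\abs x^2+\abs{x'}^2\leq8R^2$.
\end{itemize}
Then the relaxation time is at most $\tau=4T/p$, and $\int\abs y^2\mu(dy)\leq R^2$.
\end{Lemma}

\begin{proof}
Set $\omega=p/4\leq1/8$, $S=S(x,x')=(\abs x^2+\abs{x'}^2)/R^2$, and
$$
[g]=\sup_{x\neq x'}\frac{\abs{g(x)-g(x')}}{1+\omega S(x,x')}
$$
for bounded measurable $g$. Let $s\in[T,2T]$. A maximal coupling of $\Pcal_s(x,\cdot)$ and $\Pcal_s(x',\cdot)$ gives
$$
\abs{\Pcal_sg(x)-\Pcal_sg(x')}\leq[g]\left(\norm{\Pcal_s(x,\cdot)-\Pcal_s(x',\cdot)}_{var}+\omega\left(\tfrac S4+2\right)\right).
$$
The last factor is at most $1+\omega S/2$ if $S\geq8$, and at most $1-2\omega+\omega S/4$ if $S<8$. In both cases it is at most $(1-2\omega)(1+\omega S)$.

Given $x$ and $x'$, we can choose $s\in[T,2T]$ so that \eqref{CK} holds at both points. By induction, $[\Pcal_t1_\Gamma]\leq(1-p/2)^n$ for every Borel set $\Gamma$ and every $t\geq2nT$. Hence
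$$
\norm{\Pcal_t(x,\cdot)-\Pcal_t(x',\cdot)}_{var}\leq\tfrac43\,e^{-t/\tau}\left(1+\omega S(x,x')\right).
$$
We integrate with respect to $\Pcal_{u-t}(0,dx')$ and use i). For almost every $u\geq t+T$, this yields
\begin{equation}\label{Cauchy}
\norm{\Pcal_t(x,\cdot)-\Pcal_u(0,\cdot)}_{var}\leq2\left(1+\abs x^2\right)e^{-t/\tau}.
\end{equation}
Taking $x=0$, two values of $t$ and a common $u$, we see that $\Pcal_t(0,\cdot)$ converges in total variation to a probability measure $\mu$. Letting $u\to\infty$ in \eqref{Cauchy} gives \eqref{relax}. Letting $s\to\infty$ in \eqref{CK} shows that $\mu$ is invariant. Uniqueness follows from \eqref{relax} by dominated convergence, and the moment bound follows from i) with $x=0$.
\end{proof}

\section{Coupling with a solution starting from rest}\label{SecCoupling}

In this section we assume Hypothesis \ref{HM} and $\Theta<\infty$. With a view to Theorem \ref{Th2}, we fix a deterministic continuous function $\alpha:\R^+\to[\frac12,2]$ and consider
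\begin{equation}\label{NSa}
dX+MX\,dt+\alpha P_NB(X)\,dt=P_Nf\,dt+\alpha^{-1}P_N\Phi\,dW,
\end{equation}
where $N\in[1,\infty]$. Energy solutions are defined as before, with $\Phi$ replaced by $\alpha^{-1}\Phi$ in \eqref{Z}, and $B$ replaced by $\alpha B$ in \eqref{Yeq} and \eqref{Yineq}. The next statement is the core of the paper.

\begin{Proposition}\label{PropC}
Let $\rho>0$ and $T\geq T_*(\rho)$. Let $X^1,X^2$ be energy solutions of \eqref{NSa} with $\abs{X^i(0)}\leq\rho$, defined under probabilities $\P^1,\P^2$. Let $\Omega^i$ be the event $\sup_{[0,T]}\abs{X^i}\leq\rho+m_1/16$. Then, for every Borel set $\Gamma\subset H$,
\begin{equation}\label{overlap}
\P^1\left(X^1(T)\notin\Gamma,\ \Omega^1\right)+\P^2\left(X^2(T)\in\Gamma,\ \Omega^2\right)\geq\tfrac16\,e^{-\kappa T}.
\end{equation}
In particular,
$$
\norm{\Dr(X^1(T))-\Dr(X^2(T))}_{var}\leq1-\tfrac16\,e^{-\kappa T}.
$$
\end{Proposition}

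The proof occupies the four subsections below. We fix $\rho$ and $T$ as in the statement, and we set
$$
\delta=\frac{m_1}{16c_0}.
$$

\subsection{The reference solution}
\

Let $\chi$ be the radial retraction of $\H_4$ on its closed ball of radius $\delta$. It is $1$-Lipschitz.

\begin{Lemma}\label{LemS}
For every $z\in C([0,T];P_N\H_4)$, the equation
\begin{equation}\label{yeq}
y'+My+\alpha P_NB(y+\chi(z))=0,\qquad y(0)=0,
\end{equation}
has a unique solution $y=\mathcal S(z)\in C^1([0,T];P_NH)$ with $\sup_{[0,T]}\norm y_3\leq\delta$. Moreover, for a constant $C_T$ independent of $z$ and $\bar z$,
\begin{equation}\label{Lip}
\abs{\mathcal S(z)(t)-\mathcal S(\bar z)(t)}\leq C_T\sup_{s\leq t}\norm{z(s)-\bar z(s)}_4.
\end{equation}
\end{Lemma}

\begin{proof}
Replace $P_N$ by $P_n$ in \eqref{yeq}, with $n\leq N$ finite. By \eqref{Best}, the solution $y_n$ of the resulting differential equation satisfies
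$$
\frac12\frac d{dt}\norm{y_n}_3^2+m_1\norm{y_n}_3^2\leq2c_0\left(\norm{y_n}_3+\delta\right)^2\norm{y_n}_3.
$$
When $\norm{y_n}_3=\delta$, the right hand side equals $m_1\delta^2/2$, so the derivative is negative. Hence $\norm{y_n}_3\leq\delta$ on $[0,T]$. This gives existence if $N<\infty$. If $N=\infty$, we note that $(y_n')$ is bounded in $H$, because $m(r)\leq m_1r^2$. A subsequence of $(y_n)$ therefore converges in $C([0,T];\H_2)$. Since $M$ and $B$ are continuous from $\H_2$ to $H$, the limit is a solution.

Let $y,\bar y$ be solutions associated with $z,\bar z$. Set $v=y+\chi(z)$, $\bar v=\bar y+\chi(\bar z)$ and $g=\chi(z)-\chi(\bar z)$. By \eqref{skew},
$$
(B(v)-B(\bar v),y-\bar y)=(B(y-\bar y+g,v),y-\bar y)+(B(\bar v,g),y-\bar y).
$$
Since $\norm v_3$ and $\norm{\bar v}_3$ are at most $2\delta$, we obtain $\frac d{dt}\abs{y-\bar y}^2\leq C(\abs{y-\bar y}^2+\norm g_4^2)$. Gronwall's lemma gives uniqueness and \eqref{Lip}.
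\end{proof}

We set $\Ur(z)=z+\mathcal S(z)$. By \eqref{Lip}, $\Ur(z)(t)$ depends only on the restriction of $z$ to $[0,t]$, and it does so continuously. As long as $\norm Z_4\leq\delta$, the process $\Ur(Z)$ solves \eqref{NSa} with $f=0$ and $x=0$.

\subsection{Probability that the noise stays in a ball}
\

\begin{Lemma}\label{LemZ}
Let $\beta$ be a real Brownian motion, $c\geq0$, and $g$ a continuous function with $\abs g\leq g_0$. If $d\xi=-c\xi\,dt+g\,d\beta$ and $\xi(0)=0$, then for all $l>0$ and $t>0$,
\begin{equation}\label{oneD}
\P\Big(\sup_{[0,t]}\abs\xi<l\Big)\geq\exp\left(-\frac{\pi^2g_0^2t}{8l^2}\right).
\end{equation}
Moreover,
\begin{equation}\label{quiet}
\P\Big(\sup_{[0,T]}\norm Z_4<\delta\Big)\geq\exp\left(-\frac{\pi^2\sigma^2T}{2\delta^2}\right).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega=\pi/(2l)$. For $\abs\xi\leq l$, both $\xi\sin(\omega\xi)$ and $\cos(\omega\xi)$ are nonnegative. By It\^o's formula, the process $e^{\omega^2g_0^2s/2}\cos(\omega\xi(s))$, stopped when $\abs\xi$ reaches $l$, is a bounded submartingale on $[0,t]$. It starts from $1$ and vanishes at the exit time. Taking the expectation at time $t$ gives \eqref{oneD}.

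The nonzero coordinates $(Z,e_n)$ are independent processes of this form, with $g_0=2\phi_n$. We apply \eqref{oneD} to each of them, with $l_n^2=\delta^2\phi_nk_n^{-4}/\sigma$. Since
$$
\sum_nk_n^8l_n^2=\delta^2,\qquad\sum_n\frac{\phi_n^2}{l_n^2}=\frac{\sigma^2}{\delta^2},
$$
the product of these bounds yields \eqref{quiet}.
\end{proof}

\subsection{Reaching a weak solution in finite time}
\

Let $t_0=T-a\Theta$. By \eqref{const}, $t_0>0$ and
\begin{equation}\label{t0}
e^{-m_1t_0}\leq\frac{q^2}{4am_1\rho^2}.
\end{equation}
We define a wave number $L(t)$ by $L=1$ on $[0,t_0]$ and by
$$
a\int_1^{L(t)}\frac{dr}{r\,m(r)}=t-t_0,\qquad t_0\leq t<T.
$$
Thus $L'=L\,m(L)/a$ on $(t_0,T)$, and $L(t)\to\infty$ as $t\to T$. The feedback operator is
$$
K(t)=1_{t\geq t_0}\,m(L(t))\,P_{L(t)}.
$$
Since $m$ is nondecreasing, we have, in the sense of quadratic forms,
\begin{equation}\label{gap}
M+K(t)\geq m(L(t))\geq m_1,\qquad0\leq t<T.
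\end{equation}

Let $X$ be an energy solution of \eqref{NSa} with $\abs{X(0)}\leq\rho$. We define $\zeta$ on $[0,T)$ by
\begin{equation}\label{zeta}
\zeta(t)=\int_0^te^{-(t-s)M}\Big(P_Nf+K(s)\big(X(s)-\Ur(Z+\zeta)(s)\big)\Big)\,ds.
\end{equation}
On compact subintervals of $[0,T)$, the operators $K(s)$ are uniformly bounded from $H$ to $\H_4$, and each path of $X$ is bounded in $H$. By \eqref{Lip}, Picard iteration converges path by path. It gives a unique continuous solution with values in $P_N\H_4$, which is adapted because the iterates are. We set
$$
U=\Ur(Z+\zeta),\qquad w=X-U,\qquad\eta=T\wedge\inf\left\{t<T\,:\,\norm{Z(t)+\zeta(t)}_4\geq\delta\right\}.
$$
Then $\eta$ is a stopping time, and $\norm U_3\leq2\delta$ on $[0,\eta)$.

\begin{Lemma}\label{Lemw}
Almost surely, $\abs w\leq\rho$ on $[0,\eta)$,
\begin{equation}\label{decay}
\abs{w(t)}^2\leq\rho^2e^{-m_1t_0}L(t)^{-a}\qquad\text{for }t_0\leq t<\eta,
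\end{equation}
and
\begin{equation}\label{cost}
\int_0^\eta\abs{\Phi^{-1}K(t)w(t)}^2dt\leq\frac18.
\end{equation}
\end{Lemma}

\begin{proof}
On $[0,\eta)$ the retraction $\chi$ is inactive. Adding \eqref{yeq} and the differential form of \eqref{zeta}, we see that $\psi=U-Z$ satisfies
\begin{equation}\label{psi}
\psi'+M\psi+\alpha P_NB(U)=P_Nf+Kw,\qquad\psi(0)=0.
\end{equation}
Locally on $[0,\eta)$, $\psi$ is bounded in $\H_3$ and Lipschitz in $H$. This regularity is enough to derive the weak--strong inequality
\begin{equation}\label{WS}
\frac d{dt}\abs w^2\leq-2|M^{1/2}w|^2-2(Kw,w)-2\alpha(B(w,U),w),
\end{equation}
see Appendix \ref{App}. The last term is at most $8c_0\delta\abs w^2=\frac{m_1}2\abs w^2$. By \eqref{gap}, we get $\frac d{dt}\abs w^2\leq-m(L)\abs w^2$. Since $w(0)=X(0)$, inequality \eqref{weight} gives
$$
\abs{w(t)}^2\leq\rho^2\exp\left(-\int_0^tm(L(s))\,ds\right),\qquad t<\eta.
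$$
For $t\geq t_0$, the integral equals $m_1t_0+a\log L(t)$. This proves the first two claims.

By Hypothesis \ref{HN}, $\abs{\Phi^{-1}Kw}\leq q^{-1}m(L)L^b\abs w$. We use \eqref{decay}, the relation $2b-a=-4$ and the change of variable $r=L(t)$:
$$
\int_0^\eta\abs{\Phi^{-1}Kw}^2dt\leq\frac{\rho^2e^{-m_1t_0}}{q^2}\int_{t_0}^T\frac{m(L)^2}{L^4}\,dt=\frac{a\rho^2e^{-m_1t_0}}{q^2}\int_1^\infty\frac{m(r)}{r^5}\,dr.
$$
The last integral is at most $m_1/2$, so \eqref{cost} follows from \eqref{t0}.
\end{proof}

\subsection{Proof of Proposition \ref{PropC}}
\

Let $\mathcal G$ be the open ball of radius $\delta$, centered at $0$, in $C([0,T];P_N\H_4)$. We define a finite measure on $H$ by
$$
\Lambda(\Gamma)=\P\left(Z\in\mathcal G,\ \Ur(Z)(T)\in\Gamma\right).
$$
It involves only the law of $Z$, so it is the same for all energy solutions of \eqref{NSa}. Its total mass is bounded below by \eqref{quiet}.

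Let $X$ be one of the two solutions, and keep the notation of the previous subsection. We absorb the body force and the feedback in the noise, by setting
$$
h(t)=1_{t<\eta}\,\alpha(t)\,\Phi^{-1}\left(P_Nf+K(t)w(t)\right).
$$
This process is progressively measurable with values in $P_NH$. By \eqref{cost},
$$
\int_0^T\abs h^2dt\leq I,\qquad\text{where }I=8F^2T+1.
$$
By the Girsanov theorem, $W+\int_0^\cdot h\,ds$ is a cylindrical Wiener process on $[0,T]$ under the probability $\Q$ with density
$$
\mathcal E=\exp\left(-\int_0^T(h,dW)-\frac12\int_0^T\abs h^2dt\right).
$$
Moreover $\E\,\mathcal E^2\leq e^I$. It follows that the law under $\Q$ of
$$
\widetilde Z(t)=Z(t)+\int_0^te^{-(t-s)M}\alpha(s)^{-1}\Phi h(s)\,ds,\qquad0\leq t\leq T,
$$
is the law of $Z$ under $\P$.

By \eqref{zeta}, $\widetilde Z=Z+\zeta$ on $[0,\eta)$. If $\eta<T$, continuity gives $\|\widetilde Z(\eta)\|_4=\delta$. Hence, on the event $\widetilde Z\in\mathcal G$, we have $\eta=T$ and $U=\Ur(\widetilde Z)$ on $[0,T)$. By \eqref{decay}, $w(t)\to0$ in $H$ as $t\to T$. Since $X$ is weakly continuous and $\Ur(\widetilde Z)$ is continuous on $[0,T]$, we obtain on this event
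$$
X(T)=\Ur(\widetilde Z)(T),\qquad\sup_{[0,T]}\abs X\leq\rho+2\delta\leq\rho+\frac{m_1}{16}.
$$
Let $\Omega_\Gamma$ be the event that $X(T)\in\Gamma$ and $\sup_{[0,T]}\abs X\leq\rho+m_1/16$. The Cauchy--Schwarz inequality gives
$$
\Lambda(\Gamma)=\Q\left(\widetilde Z\in\mathcal G,\ \Ur(\widetilde Z)(T)\in\Gamma\right)\leq\Q(\Omega_\Gamma)\leq e^{I/2}\,\P(\Omega_\Gamma)^{1/2}.
$$
We apply this to $X^1$ with the set $H\setminus\Gamma$, and to $X^2$ with the set $\Gamma$. The left hand side of \eqref{overlap} is then at least
$$
e^{-I}\left(\Lambda(H\setminus\Gamma)^2+\Lambda(\Gamma)^2\right)\geq\frac{e^{-I}}2\Lambda(H)^2\geq\frac1{2e}\exp\left(-8F^2T-\frac{\pi^2\sigma^2}{\delta^2}T\right).
$$
The last exponential is $e^{-\kappa T}$, and $2e<6$. \qed

\section{Return to a fixed ball in the absence of friction}\label{SecMult}

In this section $X$ solves \eqref{NSm}, with $N<\infty$ and $\nu,\eps\in(0,1]$, and $(\Pcal_t)$ is the associated semigroup. We set $D=1+\sigma^2$. The energy may now be of order $1/\nu$. We first show that it comes back to order one with polynomial probability.

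\begin{Proposition}\label{PropR}
Let $\theta_0=48(1+D)^2/\eps^2$. If $t\geq2\abs x^2$, then
$$
\P\left(\abs{X(t)}\leq\tfrac14\right)\geq\tfrac18\,(1+16t)^{-\theta_0}.
$$
\end{Proposition}

We then show that two solutions starting in this ball can be coupled.

\begin{Proposition}\label{PropF}
There is a constant $C$, depending only on $\eps$, $b$ and an upper bound for $\sigma$, and a time $T_1\leq C\left(1+\log\frac1{q\nu}\right)$, such that
$$
\norm{\Pcal_{T_1}(x^1,\cdot)-\Pcal_{T_1}(x^2,\cdot)}_{var}\leq1-C^{-1}(q\nu)^C\qquad\text{if }\abs{x^1}\vee\abs{x^2}\leq\tfrac14.
$$
\end{Proposition}

\subsection{Proof of Proposition \ref{PropR}}
\

By It\^o's formula, $J=\abs X^2$ satisfies
\begin{equation}\label{J}
dJ=\Big(-2\nu\norm X_1^2+\sum_{k_n\leq N}\phi_n^2+\eps^2(J\wedge1)\Big)dt+2(X,\Phi\,dW)+\frac{2\eps J}{1\vee\sqrt J}\,d\beta.
\end{equation}
The drift is at most $D-2\nu J$, and
\begin{equation}\label{QV}
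4\eps^2(J^2\wedge J)\leq\frac{d\langle J\rangle}{dt}\leq4DJ.
\end{equation}
In particular,
\begin{equation}\label{Lyap2}
\E\abs{X(t)}^2\leq e^{-2\nu t}\abs x^2+\frac D{2\nu}.
\end{equation}

We use a barrier of the type familiar from the Krylov--Safonov theory. For $s\in[0,t]$, set
$$
r(s)=\frac1{16}+t-s,\qquad\xi(s)=\frac{J(s)}{r(s)},\qquad\Psi(s)=r(s)^{-\theta_0}\left(1-\xi(s)\right)_+^3.
$$
The function $u\mapsto(1-u)_+^3$ is $C^2$, nonincreasing and convex. The drift of $\Psi$ vanishes when $\xi\geq1$. When $\xi<1$, we have $(J^2\wedge J)/r=(r\xi^2)\wedge\xi\geq\xi^2/16$, and the drift of $\Psi$ is at least
$$
r^{-\theta_0-1}(1-\xi)\left[\theta_0(1-\xi)^2-3(1+D)(1-\xi)+\tfrac34\eps^2\xi^2\right].
$$
Let $u_0=\eps^2/(16(1+D))$. If $1-\xi\leq u_0$, then $\xi\geq\frac12$ and the third term in the bracket dominates the second. If $1-\xi\geq u_0$, the first term dominates the second, because $\theta_0u_0=3(1+D)$. Hence $\Psi$ is a bounded submartingale. Since $\xi(0)\leq\frac12$,
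$$
16^{\theta_0}\,\P\left(J(t)\leq\tfrac1{16}\right)\geq\E\Psi(t)\geq\Psi(0)\geq\tfrac18\left(\tfrac1{16}+t\right)^{-\theta_0},
$$
which is the claim. \qed

\subsection{Proof of Proposition \ref{PropF}}
\

In the unit ball the multiplicative noise is linear, and it can be removed by an exponential change of variable, as in \cite{GV}. Let
$$
\alpha_0(t)=\exp\left(\eps\beta(t)+\left(1-\tfrac{\eps^2}2\right)t\right),\qquad\alpha=\left(\alpha_0\vee\tfrac12\right)\wedge2,
$$
so that $d\alpha_0=\alpha_0\,dt+\eps\alpha_0\,d\beta$. For $i=1,2$, let $X^i$ solve \eqref{NSm} with initial value $x^i$, and let $V^i$ solve
\begin{equation}\label{V}
dV^i+(1+\nu A)V^i\,dt+\alpha P_NB(V^i)\,dt=\alpha^{-1}P_N\Phi\,dW,\qquad V^i(0)=x^i.
\end{equation}
By the product rule, $\alpha V^i$ solves \eqref{NSm} until $\alpha_0$ leaves $(\frac12,2)$ or $\abs{\alpha V^i}$ reaches $1$. By pathwise uniqueness, $X^i=\alpha V^i$ up to that time.

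Since $\beta$ and $W$ are independent, conditionally on $\beta$ equation \eqref{V} is an instance of \eqref{NSa}, with $f=0$ and $m(r)=1+\nu r^2$. For this symbol, $1\leq m_1\leq2$ and $\Theta=\frac12\log(1+1/\nu)$. We take $T_1=T_*(\frac14)$, which satisfies the announced bound, and we note that $\kappa\leq(16\pi c_0\sigma)^2$.

Let $c=(1-\eps^2/2)/\eps$, and let $\Omega_0$ be the event that $\abs{\beta(t)+ct}<1/(2\eps)$ on $[0,T_1]$. On $\Omega_0$, the process $\alpha_0$ stays in $(\frac12,2)$ up to time $T_1$. If in addition $\sup_{[0,T_1]}\abs{V^i}\leq\frac14+\frac{m_1}{16}$, then $\abs{\alpha V^i}\leq\frac34$ on $[0,T_1]$, and therefore $X^i(T_1)=\alpha(T_1)V^i(T_1)$. We apply \eqref{overlap} to $V^1$ and $V^2$, conditionally on $\beta$, with the set $\alpha(T_1)^{-1}\Gamma$. After integration over $\Omega_0$, we find
\begin{equation}\label{overlap2}
\P\left(X^1(T_1)\notin\Gamma\right)+\P\left(X^2(T_1)\in\Gamma\right)\geq\tfrac16\,e^{-\kappa T_1}\,\P(\Omega_0)
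\end{equation}
for every Borel set $\Gamma$. Finally, $0<c\leq1/\eps$, so the Cameron--Martin formula and \eqref{oneD} give
$$
\P(\Omega_0)=\E\left(e^{c\beta(T_1)-c^2T_1/2}\,;\ \sup_{[0,T_1]}\abs\beta<\frac1{2\eps}\right)\geq\exp\left(-\frac{1+T_1}{2\eps^2}-\frac{\pi^2\eps^2T_1}2\right).
$$
Thus the right hand side of \eqref{overlap2} is at least $C^{-1}(q\nu)^C$. \qed

\section{Proof of the main results}\label{SecProof}

\subsection{Proof of Theorem \ref{Th3}}
\

As shown in Appendix \ref{App}, every energy solution of \eqref{NS} satisfies
\begin{equation}\label{Lyap}
\E\abs{X(t)}^2\leq e^{-m_1t}\abs x^2+\frac{\sigma^2(m_1+F^2)}{m_1^2}.
\end{equation}
Since $m_1T\geq\log4$, condition i) of Lemma \ref{Harris} holds. We apply Proposition \ref{PropC} with $\alpha=1$ and $\rho=\sqrt8\,R$, at each time of the interval $[T,2T]$. This gives condition ii) with $p=\frac16e^{-2\kappa T}$. The relaxation time is thus at most $4T/p=24\,Te^{2\kappa T}$. \qed

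\subsection{Proof of Theorem \ref{Th1} and Corollary \ref{CorUnif}}
\

In all the cases considered, $\gamma\leq m_1\leq\gamma+1$. The constants of Theorem \ref{Th3} therefore satisfy
$$
\kappa\leq\kappa_\gamma=8F^2+\left(\frac{16\pi c_0\sigma}\gamma\right)^2,\qquad T\leq a\Theta+\frac2\gamma\log\frac1q+C,
$$
where $C$ depends only on $\gamma$, $b$ and upper bounds for $\sigma$ and $F$.

For $m(r)=\gamma+\nu r^2$ with $\nu>0$, we have
$$
\Theta=\frac1{2\gamma}\log\left(1+\frac\gamma\nu\right).
$$
Since $a\geq4$, it follows that $T\leq\frac a{2\gamma}\log\frac1{q\nu}+C$. Hence $24\,Te^{2\kappa T}\leq C(q\nu)^{-\theta}$ for any $\theta>a\kappa_\gamma/\gamma$. This proves Theorem \ref{Th1} with the exponent \eqref{exponent}.

If $N<\infty$, the values of $m$ on $(N,\infty)$ do not affect \eqref{NS}. We may thus replace $m(r)$ by $m(N)r^2/N^2$ for $r\geq N$. The new symbol satisfies Hypothesis \ref{HM}, and $\Theta\leq(\log N+\frac12)/\gamma$. This proves part i) of the corollary. For part ii), Hypothesis \ref{HM} follows from $1+\log r\leq r$, and $\Theta\leq1/(\gamma(s-1))$. \qed

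\begin{Remark}[Additive noise without friction]
If $M=\nu A$, $f=0$ and $\Phi$ is fixed, then $m_1=\nu$, $T\leq C/\nu$ and $\kappa\leq C/\nu^2$. Theorem \ref{Th3} gives the bound $\exp(C\nu^{-3})$ mentioned in the introduction.
\end{Remark}

\subsection{Proof of Theorem \ref{Th2}}
\

We keep the notation of Section \ref{SecMult}, and set $R^2=D/\nu$ and $T=T_1+16R^2$. Since $T\geq1/\nu$, condition i) of Lemma \ref{Harris} follows from \eqref{Lyap2}.

Let $t\in[T,2T]$ and $\abs x^2+\abs{x'}^2\leq8R^2$. Proposition \ref{PropR} applies to both initial values at time $t-T_1$. Two independent solutions starting from $x$ and $x'$ therefore both lie in the ball of radius $\frac14$ at that time, with probability at least $\frac1{64}(1+32T)^{-2\theta_0}$. By the Markov property and Proposition \ref{PropF}, condition ii) holds with
$$
p=\frac{(q\nu)^C}{64\,C\,(1+32T)^{2\theta_0}},
$$
where we may take $C\geq1$. Since $T\leq C'/(q\nu)$, the time $4T/p$ is bounded by a constant times a power of $1/(q\nu)$. \qed

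\begin{Remark}[A lower bound]\label{lower}
In Theorem \ref{Th2}, necessarily $\theta\geq1$; compare \cite{BL}. Indeed, fix $N$ and $\Phi$, and start from $x=0$. By \eqref{J}, \eqref{QV} and \eqref{Lyap2}, $\E J(t)^2\leq C\nu^{-2}$ for all $t$, so that $\int\abs y^4\mu(dy)\leq C\nu^{-2}$. Stationarity in \eqref{J} gives $2\nu N^2\int\abs y^2\mu(dy)\geq\phi_1^2$. By the Paley--Zygmund inequality, $\mu(\abs y^2\geq c/\nu)\geq c$ for some $c>0$ independent of $\nu$. On the other hand, $\E J(t)\leq Dt$. Hence $\norm{\Pcal_t(0,\cdot)-\mu}_{var}\geq c/2$ at time $t=c^2/(2D\nu)$, and \eqref{relax} forces $\tau\geq c'/\nu$.
\end{Remark}

\subsection{Proof of Corollary \ref{CorLim}}
\

Let $\mu_N$ be the invariant measure of the Galerkin system. Integrating \eqref{relax} with respect to the law of $P_NX_0$, we obtain the desired inequality for $\Dr(X_N(t))$ and $\mu_N$. By Lemma \ref{Harris}, $\int\abs y^2\mu_N(dy)\leq R^2$, where $R$ does not depend on $N$. The embedding $H\subset\H_{-1}$ is compact, so a subsequence of $(\mu_{N_j})$ converges weakly on $\H_{-1}$ to a probability measure $\mu$ carried by $H$. The total variation distance is lower semicontinuous for weak convergence, which gives the inequality on $\H_{-1}$. It holds on $H$ as well, because Borel subsets of $H$ are Borel subsets of $\H_{-1}$. \qed

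\appendix

\section{Proof of \eqref{WS} and \eqref{Lyap}}\label{App}

Let $X$ be an energy solution of \eqref{NSa} and $Y=X-Z$. Locally in time, $Y$ is bounded in $H$ and Lipschitz in $\H_{-3}$. Since $(B(X,Z),Z)=0$, the energy inequality reads
\begin{equation}\label{A1}
\frac d{dt}\abs Y^2\leq-2|M^{1/2}Y|^2+2(f,Y)-2\alpha(B(X,Z),X).
\end{equation}

We first prove \eqref{WS}, on a compact subinterval of $[0,\eta)$. There $\psi$ is bounded in $\H_3$ and Lipschitz in $H$. The product rule holds for $(P_nY,P_n\psi)$ when $n$ is finite, and it extends to $(Y,\psi)$ by dominated convergence. Using \eqref{Yeq} and \eqref{psi}, we get
\begin{align*}
\frac d{dt}(Y,\psi)&=-2(Y,M\psi)+\alpha(B(X,\psi),X)-\alpha(B(U),Y)+(f,\psi)+(f+Kw,Y),\\
\frac d{dt}\abs\psi^2&=-2|M^{1/2}\psi|^2-2\alpha(B(U),\psi)+2(f+Kw,\psi).
\end{align*}
We combine these identities with \eqref{A1}, recalling that $w=Y-\psi$ and $U=Z+\psi$. The terms containing $f$ cancel, and
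$$
\frac d{dt}\abs w^2\leq-2|M^{1/2}w|^2-2(Kw,w)-2\alpha\big((B(X,U),X)-(B(U),w)\big).
$$
By \eqref{skew}, $(B(X,U),X)=(B(X,U),w)$. The last bracket is therefore equal to $(B(w,U),w)$, which proves \eqref{WS}.

We now take $\alpha=1$ and prove \eqref{Lyap}. We have $\abs X^2=\abs Y^2+Q$, where $Q=2(Y,Z)+\abs Z^2$. It\^o's formula on finitely many modes, followed by the same passage to the limit, gives
\begin{multline*}
dQ=\Big(-4(Y,MZ)-2|M^{1/2}Z|^2+2(B(X,Z),X)+2(f,Z)+\sum_{k_n\leq N}\phi_n^2\Big)dt\\
+2(X,\Phi\,dW).
\end{multline*}
We apply \eqref{weight} to \eqref{A1} with $\vartheta(t)=e^{m_1t}$, and add the corresponding identity for $e^{m_1t}Q$. Since
$$
m_1\abs X^2-2|M^{1/2}X|^2+2(f,X)\leq\frac{\abs f^2}{m_1}\leq\frac{\sigma^2F^2}{m_1},
$$
we obtain, almost surely and for all $t$,
$$
e^{m_1t}\abs{X(t)}^2\leq\abs x^2+\frac{\sigma^2(m_1+F^2)}{m_1}\int_0^te^{m_1s}ds+2\int_0^te^{m_1s}(X,\Phi\,dW).
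$$
This inequality shows that the local martingale on the right is bounded below on bounded intervals. Its expectation is therefore nonpositive, and \eqref{Lyap} follows.

\end{document}
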